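\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathcal R^\infty}
\newcommand{\im}{\mathrm{i}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lin}{\mathfrak L}
\newcommand{\pr}{\operatorname{pr}}

\title{A Short Proof of the Classification of Generalized Symmetries\\ of Massless Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Pohjanpelto--Anco classification of generalized symmetries of massless free fields of spin $s\geq1/2$ on Minkowski space, including the explicit chiral symmetries and the dimension formula. The wave equation alone forces every symmetry to be affine in the field, with a polynomial linear part. Complete reducibility under the conformal algebra then reduces the classification to symmetries with constant coefficients, which are found by inspection. Neither the factorization theorem for Killing spinors nor a reduction of symmetries by leading terms is needed.
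\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 58J70; 70S10; 17B10

\section{Introduction}

Generalized symmetries are infinitesimal transformations of the solutions of a differential equation that may depend on derivatives of any finite order. They are used to construct conservation laws and to separate variables \cite{Olver}, and for free conformal fields they give rise to the algebras of higher spin theory \cite{Vasiliev}. The massless free field equations are a basic example. For spin $s=\tfrac12$, $1$, $2$ they are the neutrino equation, Maxwell's equations and the equations for the linearized Weyl curvature.

Fushchich and Nikitin \cite{FN} discovered second order symmetries of Maxwell's equations that do not come from conformal transformations. Pohjanpelto and Anco \cite{PA} extended these to chiral symmetries of order $2s$ for every spin, and obtained a complete classification, announced in \cite{AP04}. Their proof extracts the two highest orders of the determining equations and shows that the leading coefficients of a symmetry are Killing spinors. It then quotes from twistor theory the factorization and the dimensions of the spaces of Killing spinors of arbitrarily high valence, matches the leading terms with those of known symmetries, and proceeds by induction on the order. The chiral symmetries are verified by a separate index computation. Eastwood's treatment of the Laplacian \cite{Eastwood} follows the same pattern, with the conformal Killing tensors supplied by the generalized Bernstein--Gelfand--Gelfand resolution. For the Dirac operator see also Michel \cite{Michel}.

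In this paper we prove the full theorem of \cite{PA} by a different route. A triangular recursion, which uses only the wave equation, shows that a symmetry is the sum of a fixed solution and a linear operator with polynomial coefficients of bounded degree. The linear symmetries of order at most $r$ therefore form a finite dimensional module over the conformal algebra. Such a module is generated by its highest weight vectors, and these commute with translations. So the only determining equations that have to be solved are those for operators with \emph{constant} coefficients, and this takes three lines. The same highest weight vectors give the dimensions. In addition, the formula for the chiral symmetries turns out to be the binomial expansion of a product of commuting factors, from which the symmetry property can be read off.

We use no result of \cite{PA}. The facts taken from the literature are Penrose's description of the jets of solutions, the conformal invariance of the field equations, and textbook representation theory of $\mathfrak{sl}(4,\mathbb C)$. All are stated below. Several of the ideas have precedents. Shapovalov and Shirokov \cite{SS} showed that nonparabolic scalar linear equations of second order have no nontrivial nonlinear symmetries, and Lemma~\ref{L:poly} is a result of that type. Encoding derivatives of massless fields by monomials in two commuting spinors is standard in higher spin theory \cite{Vasiliev}. Levasseur and Stafford \cite{LS} studied symmetries of powers of the Laplacian by means of the Fourier transform and highest weight modules. Recovering a module from its translation invariant vectors is a standard device of representation theory.

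The paper is arranged as follows. Section~\ref{S:prelim} fixes the notation and contains the two lemmas, on polynomiality and on constant coefficients. Section~\ref{S:main} treats the chiral symmetries and proves the classification theorem. Section~\ref{S:appl} records the consequences for Maxwell's equations and the massless Dirac equation.

\section{Preliminaries}\label{S:prelim}

Put $n=2s\geq1$. We use the two-spinor formalism of \cite{PR}, with coordinates $x^{AA'}$ on Minkowski space and $\partial_{AA'}=\partial/\partial x^{AA'}$. Spinor indices take the values $0,1$, and primes are omitted from numerical values. The massless free field equations for a symmetric spinor $\phi_{A_1\cdots A_n}$ are
\begin{equation}\label{E:field}
\partial_{0A'}\phi_{1A_2\cdots A_n}=\partial_{1A'}\phi_{0A_2\cdots A_n}.
\end{equation}

Let $\R$ be the infinitely prolonged solution manifold. On $\R$ each derivative of $\phi$ is symmetric in all its unprimed indices and in all its primed indices. The components of these symmetric spinors and their conjugates, together with $x$, are coordinates on $\R$, and any finite number of them can be prescribed for a solution. This is Penrose's exact set of fields \cite[\S5.10]{PR}. We label the coordinates by monomials $f$ in four commuting variables $\lambda_A$, $\mu_{A'}$:
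\begin{alignat*}{2}
u_f&=\partial_{B_1B_1'}\cdots\partial_{B_tB_t'}\phi_{A_1\cdots A_n}
&\qquad\text{for}\quad f&=\lambda_{A_1}\cdots\lambda_{A_n}\,\lambda_{B_1}\mu_{B_1'}\cdots\lambda_{B_t}\mu_{B_t'},\\
u_f&=\partial_{B_1B_1'}\cdots\partial_{B_tB_t'}\overline\phi_{A_1'\cdots A_n'}
&\qquad\text{for}\quad f&=\mu_{A_1'}\cdots\mu_{A_n'}\,\lambda_{B_1}\mu_{B_1'}\cdots\lambda_{B_t}\mu_{B_t'}.
\end{alignat*}
Thus the coordinates of order $t$ correspond to the monomials of bidegree $(t+n,t)$ and $(t,t+n)$ in $(\lambda,\mu)$. The total derivatives on $\R$ are the commuting operators
\[
D_{AA'}=\partial_{AA'}+\sum_f u_{\lambda_A\mu_{A'}f}\,\frac{\partial}{\partial u_f}.
\]

For a smooth complex valued function $G$ of finite order on $\R$, we write its linearization as the polynomial
\[
\ell G=\sum_f\frac{\partial G}{\partial u_f}\,f,
\]
whose coefficients are functions on $\R$. It vanishes exactly when $G$ depends on $x$ alone. The formula for $D_{AA'}$ gives
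\begin{equation}\label{E:ell}
\ell(D_{AA'}G)=(D_{AA'}+\lambda_A\mu_{A'})\,\ell G.
\end{equation}

Every generalized symmetry is equivalent to its evolutionary form, and two evolutionary symmetries are equivalent when their characteristics agree on $\R$; see \cite[\S5.1]{Olver}. Restriction to $\R$ does not raise the order. Accordingly, by a \emph{symmetry} we mean a symmetric spinor $Q_{A_1\cdots A_n}$ of smooth functions of finite order on $\R$ such that
\begin{equation}\label{E:det}
D_{0A'}Q_{1A_2\cdots A_n}=D_{1A'}Q_{0A_2\cdots A_n}.
\end{equation}
Each solution $\varphi(x)$ of \eqref{E:field} is a symmetry, called elementary and denoted by $\mathcal E[\varphi]$. We call $Q$ \emph{linear} if its components have the form $\sum_f c_f(x)u_f$. By \eqref{E:ell}, a linear $Q$ is a symmetry if and only if
\begin{equation}\label{E:lindet}
(\partial_{BB'}+\lambda_B\mu_{B'})\,\ell Q_{A_1\cdots A_n}\quad\text{is symmetric in $B$ and $A_1$.}
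\end{equation}
Let $\Lin_r$ be the complex vector space of linear symmetries of order at most $r$. Total derivatives do not mix $\phi$ with $\overline\phi$, so $\Lin_r=\Lin_r^+\oplus\Lin_r^-$, where the elements of $\Lin_r^+$ involve only $\phi$ and those of $\Lin_r^-$ only $\overline\phi$.

\begin{lemma}\label{L:poly}
Every symmetry of order at most $r$ is the sum of an elementary symmetry and an element of $\Lin_r$. The coefficients of the elements of $\Lin_r$ are polynomials in $x$ of bounded degree, so $\Lin_r$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $G$ be a component of the symmetry $Q$. Using \eqref{E:det} twice gives $\Box G=0$, where $\Box=D_{00}D_{11}-D_{01}D_{10}$. By \eqref{E:ell} the polynomial $P=\ell G$, which has degree at most $N=n+2r$, satisfies
\[
\big(\Box+\lambda_0\mu_0D_{11}-\lambda_0\mu_1D_{10}-\lambda_1\mu_0D_{01}+\lambda_1\mu_1D_{00}\big)P=0.
\]
Let $P_j$ be the part of $P$ of total degree $j$ in $\lambda_1,\mu_1$. The terms of degree $j+2$ in this equation read
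\[
\lambda_1\mu_1D_{00}P_j=(\lambda_0\mu_1D_{10}+\lambda_1\mu_0D_{01})P_{j+1}-(\Box+\lambda_0\mu_0D_{11})P_{j+2}.
\]
Since $P_j=0$ for $j>N$, we obtain successively $D_{00}P_N=0$, $D_{00}^2P_{N-1}=0$, and so on, whence $D_{00}^{N+1}P=0$. Interchanging the values $0$ and $1$ of either kind of index only changes the sign of $\Box$. Hence each coefficient $c=\partial G/\partial u_f$ of $P$ satisfies
\begin{equation}\label{E:nil}
(D_{AA'})^{N+1}c=0\qquad\text{for all four pairs $AA'$.}
\end{equation}

Linearizing again gives $(D_{00}+\lambda_0\mu_0)^{N+1}\ell c=0$. If $\ell c$ were nonzero, the part of highest degree on the left would be $(\lambda_0\mu_0)^{N+1}$ times that of $\ell c$, which is nonzero. So $c$ depends on $x$ alone, and by \eqref{E:nil} it is a polynomial of degree at most $4N$. Thus $Q$ is the sum of a linear part with such coefficients and a function $\varphi(x)$. The terms of \eqref{E:det} free of the $u_f$ say that $\varphi$ solves \eqref{E:field}, and the remaining terms say that the linear part is a symmetry.
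\end{proof}

\begin{lemma}\label{L:const}
The elements of $\Lin_r^\pm$ with constant coefficients are exactly those given by
\[
\ell Q_{A_1\cdots A_n}=\lambda_{A_1}\cdots\lambda_{A_n}K(\lambda,\mu),
\]
where $K$ is a linear combination of monomials of bidegree
\begin{equation}\label{E:bideg}
(t,t),\quad 0\leq t\leq r,\quad\text{for $\Lin_r^+$};\qquad\qquad
(t-n,t+n),\quad n\leq t\leq r,\quad\text{for $\Lin_r^-$}.
\end{equation}
Here $t$ is the order of the corresponding term of $Q$.
\end{lemma}

\begin{proof}
Let $P_j$ now be the component of $\ell Q$ with $j$ indices equal to $1$. For constant coefficients, \eqref{E:lindet} says that $\lambda_0P_{j+1}=\lambda_1P_j$, that is, $\lambda_0^jP_j=\lambda_1^jP_0$ for all $j$. The case $j=n$ gives $P_0=\lambda_0^nK$, and then $P_j=\lambda_0^{n-j}\lambda_1^jK$. The bidegrees \eqref{E:bideg} are those of the labels $f$ less $(n,0)$.
\end{proof}

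We regard linear symmetries as real linear differential operators on the space of solutions, so that they can be composed. A real conformal Killing vector $\xi$ acts by the weighted Lie derivative
\[
(Z_\xi\phi)_{A_1\cdots A_n}=\xi^{CC'}\partial_{CC'}\phi_{A_1\cdots A_n}
+s\,(\partial_{C'(A_n}\xi^{CC'})\,\phi_{A_1\cdots A_{n-1})C}
+\frac{1-s}{4}(\partial_{CC'}\xi^{CC'})\,\phi_{A_1\cdots A_n}.
\]
The classical conformal invariance of \eqref{E:field} states that $Z_\xi$ maps solutions to solutions, and, as for any Lie derivative, $[Z_\xi,Z_\zeta]=Z_{[\xi,\zeta]}$; see \cite[\S\S5.7, 6.6]{PR} and \cite{AP03}. The leading part of $Z_\xi$ is a real vector field acting on each component separately, so the commutator
\[
\xi\cdot Q=Z_\xi Q-QZ_\xi
\]
does not raise the order. It is complex linear in $Q$. In this way $\Lin_r^+$ and $\Lin_r^-$ become modules over the complexified conformal algebra $\g\cong\mathfrak{sl}(4,\mathbb C)$. A translation acts by differentiating the coefficients of $Q$.

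Write the elements of $\mathfrak{sl}(4,\mathbb C)$ in $2\times2$ blocks. The translations form the upper right block. The trace-free diagonal blocks form the complexified Lorentz algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the first factor acting on unprimed indices. The dilation $H=-x^{AA'}\partial_{AA'}$ is $\tfrac12\operatorname{diag}(1,1,-1,-1)$. A highest weight vector is thus a weight vector annihilated by the translations and by the raising operators of the two copies of $\mathfrak{sl}_2$.

We need the following standard facts \cite[\S\S6.3, 20, 21, 24.3]{Humphreys}. A finite dimensional $\g$-module is a direct sum of irreducible modules, each generated by a highest weight vector that is unique up to scale. If its Dynkin labels are $(k,m,l)$, this vector has highest weight $(k,l)$ for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and eigenvalue $m+(k+l)/2$ for $H$. By Weyl's formula, the irreducible module $V(k,l)$ with labels $(k,0,l)$ has dimension
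\begin{equation}\label{E:weyl}
\frac{(k+1)(k+2)(l+1)(l+2)(k+l+3)}{12}
=\binom{k+3}{3}\binom{l+3}{3}-\binom{k+2}{3}\binom{l+2}{3}.
\end{equation}

\section{Main results}\label{S:main}

A Killing spinor of type $(0,m)$ is a symmetric spinor field $\kappa^{A_1'\cdots A_m'}(x)$ with $\partial_A^{(A'}\kappa^{A_1'\cdots A_m')}=0$. For a Killing spinor $\pi$ of type $(0,2n)$, the chiral symmetry of \cite{PA} is defined by
\begin{equation}\label{E:W}
\mathcal W_{A_1\cdots A_n}[\pi]=\sum_{p=0}^{n}\frac{2n-p+1}{2n+1}\binom np
\big(\partial_{A_1B_1'}\cdots\partial_{A_pB_p'}\pi^{B_1'\cdots B_p'C_1'\cdots C_{2n-p}'}\big)\,
\overline\phi_{A_{p+1}\cdots A_nC_1'\cdots C_{2n-p}'},
\end{equation}
where the right-hand side is to be symmetrized over $A_1,\dots,A_n$. The last factor is the derivative of $\overline\phi$ of order $n-p$ with label $\lambda_{A_{p+1}}\cdots\lambda_{A_n}\mu_{C_1'}\cdots\mu_{C_{2n-p}'}$.

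We identify $\kappa$ with the polynomial $\kappa^{A_1'\cdots A_m'}\mu_{A_1'}\cdots\mu_{A_m'}$. The Killing equation becomes $\mu_0\partial_{A1}\kappa=\mu_1\partial_{A0}\kappa$, or equivalently
\begin{equation}\label{E:nabla}
\partial_{AA'}\kappa=\mu_{A'}\nabla_A\kappa,\qquad\text{where}\quad\nabla_A=\mu_0^{-1}\partial_{A0}.
\end{equation}
The equation shows that $\mu_0$ divides $\partial_{A0}\kappa$. The operators $\nabla_0$, $\nabla_1$ commute with each other and with $\mu_0\partial_{B1}-\mu_1\partial_{B0}$. Hence $\nabla_A\kappa$ is a Killing spinor of type $(0,m-1)$.

\begin{proposition}\label{P:W}
For every Killing spinor $\pi$ of type $(0,2n)$,
\begin{equation}\label{E:product}
\ell\,\mathcal W_{A_1\cdots A_n}[\pi]=(\lambda_{A_1}+\nabla_{A_1})\cdots(\lambda_{A_n}+\nabla_{A_n})\,\pi,
\end{equation}
and $\mathcal W[\pi]$ is a symmetry in $\Lin_n^-$.
\end{proposition}

\begin{proof}
Apply $\partial/\partial\mu_{A'}$ to \eqref{E:nabla} and sum over $A'$. By Euler's identity, the divergence $\partial_{AA'}\kappa^{A'A_2'\cdots A_m'}$ is the polynomial $\frac{m+1}{m}\nabla_A\kappa$. Taking $m=2n,\dots,2n-p+1$ in turn, we find that the $p$-fold divergence in \eqref{E:W} is $\frac{2n+1}{2n-p+1}\nabla_{A_1}\cdots\nabla_{A_p}\pi$. The fractions cancel, and what remains is the binomial expansion of \eqref{E:product}. Now \eqref{E:nabla} gives
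\[
(\partial_{BB'}+\lambda_B\mu_{B'})\,\ell\,\mathcal W_{A_1\cdots A_n}[\pi]
=\mu_{B'}(\lambda_B+\nabla_B)(\lambda_{A_1}+\nabla_{A_1})\cdots(\lambda_{A_n}+\nabla_{A_n})\,\pi.
\]
The factors commute, so \eqref{E:lindet} holds.
\end{proof}

The symmetries listed in \cite{PA} are the scaling, the conformal and chiral symmetries, their duals, and the symmetries obtained from these by repeatedly applying prolonged conformal symmetries $\pr\mathcal Z[\zeta]$. Applying $\pr\mathcal Z[\zeta]$ to a linear symmetry $Q$ replaces $\phi$ by $Z_\zeta\phi$, and so gives $QZ_\zeta$. As operators, the listed symmetries are therefore
\begin{equation}\label{E:list}
\begin{gathered}
\mathcal S=1,\qquad \widetilde{\mathcal S}=\im,\qquad
\mathcal W[\pi;\zeta_1,\dots,\zeta_q]=\mathcal W[\pi]Z_{\zeta_q}\cdots Z_{\zeta_1},\\
\mathcal Z[\xi;\zeta_1,\dots,\zeta_p]=Z_\xi Z_{\zeta_p}\cdots Z_{\zeta_1},\qquad
\mathcal Z[\im\xi;\zeta_1,\dots,\zeta_p]=\im Z_\xi Z_{\zeta_p}\cdots Z_{\zeta_1},
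\end{gathered}
\end{equation}
where $p,q\geq0$, the $\xi,\zeta_j$ are real conformal Killing vectors, and $\pi$ is a Killing spinor of type $(0,4s)$.

\begin{theorem}[Pohjanpelto--Anco]\label{T:main}
Let $s=\tfrac12,1,\tfrac32,\dots$. A generalized symmetry of the massless free field equations of spin $s$ whose evolutionary form has order $r$ is equivalent to $\mathcal V+\mathcal E[\varphi]$, where $\varphi$ is a solution of the field equations and $\mathcal V$ is a real linear combination of the symmetries \eqref{E:list} with $p\leq r-1$ and $q\leq r-2s$. These symmetries span the space $\Lin_r$ of equivalence classes of linear symmetries of order at most $r$, and its real dimension is
\[
d_r=\frac1{18}\prod_{j=1}^3(r+j)^2\quad\text{if $r<2s$},\qquad
d_r=\frac1{18}\prod_{j=1}^3(r+j)^2+\frac1{18}\prod_{j=1}^3\big((r+j)^2-4s^2\big)\quad\text{if $r\geq2s$}.
\]
\end{theorem}

\begin{proof}
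By Lemma~\ref{L:poly} it suffices to find the dimension of the finite dimensional $\g$-module $\Lin_r$ and to show that the stated symmetries span it.

\smallskip
\emph{The dimension.} Highest weight vectors have constant coefficients, so they occur among the symmetries of Lemma~\ref{L:const}. The polynomials $K$ of one bidegree $(k,l)$ in \eqref{E:bideg} are the constant symmetric spinors with $k$ unprimed and $l$ primed indices. The corresponding symmetries are the contractions of these spinors with a derivative of $\phi$ or $\overline\phi$. They form the irreducible Lorentz module of highest weight $(k,l)$, which contains exactly one highest weight vector up to scale. They are homogeneous of order $t=(k+l)/2$, and $Z_H=-x^{AA'}\partial_{AA'}-(s+1)$, so $H$ acts on them by the scalar $(k+l)/2$. The middle Dynkin label is therefore zero, and
\begin{equation}\label{E:decomp}
\Lin_r^+\cong\bigoplus_{t=0}^rV(t,t),\qquad \Lin_r^-\cong\bigoplus_{t=n}^rV(t-n,t+n).
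\end{equation}
By \eqref{E:weyl} the sums of the dimensions telescope:
\begin{equation}\label{E:dims}
\dim_{\mathbb C}\Lin_r^+=\binom{r+3}{3}^2,\qquad
\dim_{\mathbb C}\Lin_r^-=\binom{r-n+3}{3}\binom{r+n+3}{3}\quad(r\geq n),
\end{equation}
while $\Lin_r^-=0$ for $r<n$. Twice the total is $d_r$.

\smallskip
\emph{The chiral symmetries fill $\Lin_n^-$.} Let $F$ be a homogeneous polynomial of degree $2n$ in four variables. Then $\pi=F(\mu_0,\mu_1,\omega^0,\omega^1)$, with $\omega^A=x^{AA'}\mu_{A'}$, is a Killing spinor of type $(0,2n)$, because $\partial_{AA'}\pi=\mu_{A'}\,\partial F/\partial\omega^A$. The polynomial $\pi$ determines $F$, since for $\mu\neq0$ and complex $x$ the spinor $\omega$ is arbitrary. In turn $\mathcal W[\pi]$ determines $\pi$, since the part of \eqref{E:product} of degree $n$ in $\lambda$ is $\lambda_{A_1}\cdots\lambda_{A_n}\pi$. So the $\mathcal W[\pi]$ form a subspace of $\Lin_n^-$ of dimension at least $\binom{2n+3}{3}$. By \eqref{E:dims} this subspace is all of $\Lin_n^-$, and in particular it is a $\g$-module.

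\smallskip
\emph{The span.} Since $\im\mathcal W[\pi]=\mathcal W[\im\pi]$, the real span $\mathfrak V\subset\Lin_r$ of the stated symmetries is the complex span of the products
\[
Z_{\zeta_1}\cdots Z_{\zeta_a}\quad(0\leq a\leq r),\qquad
\mathcal W[\pi]Z_{\zeta_1}\cdots Z_{\zeta_b}\quad(0\leq b\leq r-n).
\]
The $Z_\zeta$ and the $\mathcal W[\pi]$ each span a $\g$-module, so $\mathfrak V$ is a submodule by the Leibniz rule for commutators.

In the notation of Lemma~\ref{L:const}, the identity operator has $K=1$, and $\mathcal W[\pi]$ with constant $\pi$ has $K=\pi(\mu)$. Composition on the right with a translation $Z_\zeta$ multiplies $K$ by $\zeta^{AA'}\lambda_A\mu_{A'}$. A monomial of bidegree $(t,t)$ is a product of $t$ factors $\lambda_A\mu_{A'}$, and one of bidegree $(t-n,t+n)$ is a product of $t-n$ such factors and a monomial of degree $2n$ in $\mu$. Hence $\mathfrak V$ contains every element of $\Lin_r$ with constant coefficients. It thus contains all highest weight vectors, and these generate $\Lin_r$. Therefore $\mathfrak V=\Lin_r$.
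\end{proof}

\section{Applications to Maxwell's equations and the Dirac operator}\label{S:appl}

Under the correspondence $F_{AA'BB'}=\epsilon_{A'B'}\phi_{AB}+\epsilon_{AB}\overline\phi_{A'B'}$, the vacuum Maxwell equations are the case $s=1$ of \eqref{E:field}. Theorem~\ref{T:main} then shows that, besides the elementary symmetries, they have
\[
d_r=(r+1)(r+3)(r^4+8r^3+17r^2+4r+6)/9
\]
independent symmetries of order at most $r$, for $r\geq2$. Tensorial expressions for them are given in \cite{PA}.

The massless Dirac equation for $(\psi^{A'},\chi_A)$ says that $\phi^1_A=\chi_A$ and $\phi^2_A=\overline\psi_A$ both satisfy \eqref{E:field} with $s=\tfrac12$. The count stated for this equation in \cite{PA} follows as well.

\begin{corollary}
Every generalized symmetry of order $r$ of the massless Dirac equation is equivalent to the sum of an elementary symmetry and a $2\times2$ matrix of operators acting on $(\phi^1,\phi^2)$, with entries in the space $\Lin_r$ for spin $\tfrac12$. For $r\geq1$ these matrices form a real vector space of dimension
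\[
\frac29\bigg(\prod_{j=1}^3(r+j)^2+\prod_{j=1}^3\big((r+j)^2-1\big)\bigg).
\]
\end{corollary}

\begin{proof}
There is now one linearization for each of the two fields, and both satisfy \eqref{E:ell}. The proof of Lemma~\ref{L:poly} gives \eqref{E:nil} for the coefficients of each, and then shows that both linearizations of these coefficients vanish. So a symmetry is again the sum of an elementary and a linear one. Total derivatives do not mix the two fields, so a linear expression is a symmetry exactly when each of its four blocks lies in $\Lin_r$. The dimension is therefore $4d_r$ with $s=\tfrac12$.
\end{proof}

\end{document}
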